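\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cc}{\mathcal C}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cy}{\mathcal Y}
\newcommand{\co}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\M}{\mathsf M}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\YL}{\mathrm{YL}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

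\title{Fusion categories of global dimension $p$ and $2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18M20; 11R18; 20C20}

\begin{document}

\begin{abstract}
We classify the complex fusion categories of prime global dimension, without assuming a pivotal structure or a braiding. They are all pointed, except for the product of the Fibonacci category with its Galois conjugate. This follows from a classification of the spherical fusion categories of global dimension $2p$, for every odd prime $p$. The proof factors the $S$-matrix of the Drinfeld center over the primes dividing the dimension, and applies Burnside's Galois averaging argument to each factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Kac and Zhu \cite{Z}, a complex Hopf algebra of prime dimension is a group algebra. Its categorical form says that a fusion category of prime Frobenius--Perron dimension is pointed \cite[Corollary 8.30]{ENO}. The fusion categories of Frobenius--Perron dimension $pq$ were classified soon afterwards in \cite{EGO}.

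A fusion category $\cc$ has a second dimension. Its \emph{global dimension} $\dim(\cc)$ is the sum of the squared norms of its simple objects, and for this dimension the theorem fails. Put $\varphi=(1+\sqrt5)/2$, and let $\Fib$ and $\YL$ be the two fusion categories with fusion rule $X^2=1+X$. Their global dimensions are $(5\pm\sqrt5)/2$. Hence $\Fib\boxtimes\YL$ has global dimension $5$, while its Frobenius--Perron dimension is $5\varphi^2$. The problem is to find all such exceptions.

Its study began with Ostrik \cite{O3}, who proved that $\Fib\boxtimes\YL$ is the only non-pointed spherical fusion category of global dimension $5$. Schopieray \cite{S} classified the spherical braided fusion categories whose global dimension has prime norm, and Yu \cite{Y1} classified those of integer global dimension at most $10$. Recently, Yu \cite{Y2} studied the spherical braided categories of global dimension $2p$. Meng and Yu \cite{MY} proved a trace inequality for totally positive units and applied it to spherical categories of prime global dimension. We do not use their work, and we claim no priority for that case.

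The purpose of this paper is to remove the spherical structure in dimension $p$, and the braiding in dimension $2p$.

\subsection{Main results}

\begin{theorem}\label{thm:p}
Let $\cc$ be any fusion category whose global dimension is a prime $p$. Then either $\cc\simeq\vect_{\ZZ/p}^{\omega}$ for a $3$-cocycle $\omega$, or $p=5$ and $\cc\simeq\Fib\boxtimes\YL$.
\end{theorem}

In particular, such a category always has a spherical structure. We also obtain Schopieray's classification with neither of its two hypotheses.

\begin{corollary}\label{cor:norm}
Let $\cc$ be a fusion category such that the norm of $\dim(\cc)$, from $\QQ(\dim(\cc))$ to $\QQ$, is a prime. Then $\cc$ is pointed, or is equivalent to $\Fib$, $\YL$ or $\Fib\boxtimes\YL$.
\end{corollary}

Both statements are deduced from the following one.

\begin{theorem}\label{thm:2p}
Let $p$ be an odd prime, and let $\cc$ be a spherical fusion category of global dimension $2p$. Then one of the following holds:
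\begin{enumerate}
\item $\FPdim(\cc)=2p$, so that by \cite{EGO} the category $\cc$ is group-theoretical or is a Tambara--Yamagami category of $\ZZ/p$;
\item $p=5$ and $\cc\simeq\Fib\boxtimes\YL\boxtimes\vect_{\ZZ/2}^{\omega}$ for a $3$-cocycle $\omega$.
\end{enumerate}
\end{theorem}

We do not settle the case of global dimension $pq$ with both primes odd.

The method comes from Burciu and Palcoux \cite{BP}. They observe that Burnside's proof of his vanishing theorem needs only a Galois-stable family of algebraic integers with a known sum of squares, and they run it both on a fusion ring and on its dual. For integral modular categories, they deduce that a prime dividing the dimension exactly once comes from invertible objects. Here each prime divides the dimension of the center twice, and the objects have irrational dimensions, so their results do not apply directly. We run the argument instead on one prime factor of the $S$-matrix at a time, and use it to count irrational entries rather than zeros.

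Some other ideas are borrowed. Splitting the modular representation by the Chinese remainder theorem is used in \cite{NWZ}, and bounding formal codegrees through the twists of the center is due to Ostrik \cite{O2}. Propositions \ref{prop:int} and \ref{prop:block} are modeled on Frobenius's theorem on the solutions of $x^n=1$ and on Brauer's theory of blocks of defect one \cite{Br}. Mean squares of cyclotomic integers are used as in \cite{C}.

The paper is organized as follows. In \S\ref{sec:prelim} we recall the modular representation of a Drinfeld center. In \S\ref{sec:local} we introduce its local $S$-matrices and prove their integrality. In \S\ref{sec:burn} we apply Burnside's argument to them. The main results are proved in \S\ref{sec:proofs}, and \S\ref{sec:ex} contains examples. We work over $\CC$ and refer to \cite{EGNO} for the general theory.

\section{The modular representation of the center}\label{sec:prelim}

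In \S\S\ref{sec:prelim}--\ref{sec:burn}, $\cc$ is a spherical fusion category whose global dimension $n>1$ is a square-free integer. Its Drinfeld center $\cz$ is modular of dimension $n^2$.

Let $\Pi$ be the set of isomorphism classes of simple objects of $\cz$, and let $0\in\Pi$ be the unit. We identify the complexified Grothendieck ring of $\cz$ with $\CC^\Pi$, with orthonormal basis $(e_X)$. The matrix of multiplication by $x$ is denoted by $L_x$.

Let $s$ be the unnormalized $S$-matrix, with the conventions of \cite{DLN}. Put $S=s/n$ and $T=\diag(\theta_X)$, where $\theta_X$ is the twist of $X$. The matrix $S$ is symmetric and unitary, and $d=se_0$ is the vector of dimensions. Each $d_X$ is a totally real algebraic integer dividing $n$. The characters of the Grothendieck ring are $\chi_X(Y)=s_{XY}/d_X$, and their values are algebraic integers \cite[\S 8.14]{EGNO}. By the Verlinde formula,
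\[
L_{Y^*}=S\diag\big(\chi_X(Y)\big)_{X\in\Pi}S^{-1}.
\]
So the $L_x$ are exactly the matrices $SDS^{-1}$ with $D$ diagonal.

\subsection{Galois symmetry}
Put $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The primes dividing the order of $T$ divide $n$ \cite{BNRW}. Fix a common multiple $N$ of this order and of $n^2$, with the same prime divisors as $n$.

By \cite{NS}, the assignment $\fs\mapsto S$, $\ft\mapsto T$ defines a representation $\rho$ of $\SL_2(\ZZ/N)$ over $\QQ(\zeta_N)$. Identify $\Gamma=(\ZZ/N)^\times$ with the Galois group of this field. By \cite[Theorem II]{DLN}, for $\sigma\in\Gamma$ the matrix $G_\sigma=\rho(\diag(\sigma,\sigma^{-1}))$ is a signed permutation matrix, and $\sigma(S)=G_\sigma S$. We write $G_\sigma e_X=\pm e_{\sigma X}$. Checking on $\fs$ and $\ft$ gives
\begin{equation}\label{eq:gal}
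\sigma(\rho(g))=\rho\big(\diag(\sigma,1)\,g\,\diag(\sigma,1)^{-1}\big)\qquad\text{for all } g.
\end{equation}

\subsection{Formal codegrees}
Let $I:\cc\to\cz$ be the adjoint of the forgetful functor, so that $\dim I(V)=n\dim V$. Let $\iota\in\ZZ_{\geq0}^\Pi$ be the class of $I(\mathbf 1)$, and let $\cy$ be its support. The vector $\iota$ is fixed by $\rho$ \cite{NS}, and $\iota_0=1$.

By \cite[Theorem 2.13]{O2}, the elements $Y\in\cy$ correspond to the irreducible representations of the Grothendieck ring of $\cc$. The representation attached to $Y$ has dimension $\iota_Y$ and formal codegree $n/d_Y$. Formal codegrees are totally positive, and $\FPdim(\cc)$ is one of them. In particular,
\begin{equation}\label{eq:iota}
\sum_{Y}\iota_Yd_Y=n,\qquad \sum_Y\iota_Y^2=\rank(\cc).
\end{equation}
Since $G_\sigma\iota=\iota$, for $Y\in\cy$ we have $G_\sigma e_Y=e_{\sigma Y}$ and $\iota_{\sigma Y}=\iota_Y$. Since $n$ is rational, $\sigma(d)=G_\sigma d=se_{\sigma^{-1}0}$. Thus $d_{\sigma Y}$ is a Galois conjugate of $d_Y$, and $d_{\sigma0}=1$.

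\subsection{Generalized indicators}
The center of $\cz$ is $\cz\boxtimes\cz^{\mathrm{rev}}$. Applied to $\cz$, the formula of Ng and Schauenburg for generalized Frobenius--Schur indicators \cite[\S2 and \S5]{NS} reads as follows. For $P,Q,Y\in\Pi$ and $k\geq1$, there is an operator $E$ on $\Hom(P\otimes Q^*,Y^{\otimes k})$ such that
\begin{equation}\label{eq:ind}
E^k=\theta_P^{-1}\theta_Q\,\mathrm{id},\qquad \operatorname{tr}(E)=\big(ST^kL_YT^{-k}S^{-1}\big)_{PQ}.
\end{equation}
This space has dimension $(L_Y^k)_{PQ}$.

\section{Local $S$-matrices}\label{sec:local}

Let $\ell$ be a prime dividing $n$. Write $N=N_\ell N_{\ell'}$, where $N_\ell$ is the $\ell$-part of $N$. The decomposition
\[
\SL_2(\ZZ/N)=\SL_2(\ZZ/N_\ell)\times \SL_2(\ZZ/N_{\ell'})
\]
gives $S=S_\ell S_{\ell'}$ and $T=T_\ell T_{\ell'}$. Matrices coming from different factors commute. Let $\Gamma_\ell=(\ZZ/N_\ell)^\times\subseteq\Gamma$. By \eqref{eq:gal}, the first factor acts by matrices over $\QQ(\zeta_{N_\ell})$, and the second by matrices over $\QQ(\zeta_{N_{\ell'}})$.

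\subsection{Integrality}
Let $\fl$ be a prime of $\ZZ[\zeta_N]$ above $\ell$, and let $\co$ be the localization at $\fl$. In this subsection and the next, congruences are modulo $\fl$. Choose a power $k$ of the order of $\co/\fl$ such that $k\equiv0\pmod{N_\ell}$ and $k\equiv1\pmod{N_{\ell'}}$. Then $T^k=T_{\ell'}$. Put
\[
\Theta=ST_{\ell'}S^{-1}=S_{\ell'}T_{\ell'}S_{\ell'}^{-1}.
\]
This is a multiplication operator, and it commutes with $S_\ell$.

\begin{lemma}\label{lem:frob}
For $x\in\co^\Pi$, the matrix $S_\ell L_xS_\ell^{-1}$ has entries in $\co$ and is congruent to $L_x^k$.
\end{lemma}

\begin{proof}
The map $L_x\mapsto L_x^k$ is linear modulo $\fl$, so we may take $x=e_Y$. The relation $\ft\fs\ft=\fs\ft^{-1}\fs^{-1}$ gives $ST_{\ell'}=S_\ell T_{\ell'}^{-1}\Theta^{-1}$. Since $\Theta$ commutes with $L_Y$,
\[
ST^kL_YT^{-k}S^{-1}=T_{\ell'}^{-1}\,S_\ell L_YS_\ell^{-1}\,T_{\ell'}.
\]
The eigenvalues of the operator $E$ in \eqref{eq:ind} are $k$-th roots of $\theta_P^{-1}\theta_Q$. Modulo a prime above $\fl$, each is congruent to the $\ell'$-part of $\theta_P^{-1}\theta_Q$. Hence the left side is integral and congruent to $T_{\ell'}^{-1}L_Y^kT_{\ell'}$.
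\end{proof}

\begin{proposition}\label{prop:int}
The group $\SL_2(\ZZ/N_{\ell'})$ acts by matrices over $\co$. Moreover, $A_\ell:=\ell S_\ell$ is a symmetric matrix over $\ZZ[\zeta_{N_\ell}]$.
\end{proposition}

\begin{proof}
Write $\Theta=L_x$. The vector $x=\Theta e_0$ has entries in $\QQ(\zeta_{N_{\ell'}})$, where $\ell$ is unramified. Suppose $x\notin\co^\Pi$. Then there is $h\geq1$ such that $y=\ell^hx$ lies in $\co^\Pi$ and $y\not\equiv0$. By Lemma \ref{lem:frob} and the equality $\Theta^k=\Theta$,
\[
L_y=S_\ell L_yS_\ell^{-1}\equiv L_y^k=\ell^{h(k-1)}L_y\equiv0,
\]
a contradiction. So $\Theta$ has entries in $\co$. The first claim follows, because $\Theta$ and $T_{\ell'}$ generate the image of $\SL_2(\ZZ/N_{\ell'})$.

Consequently, $A_\ell=(\ell/n)\,sS_{\ell'}^{-1}$ is integral at every prime above $\ell$. At another prime $q$ dividing $n$, the matrix $S_\ell$ is integral by the first claim applied to $q$. At primes not dividing $n$, the whole image of $\rho$ is integral.

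Finally, exchanging the diagonal entries is an anti-automorphism of $\SL_2(\ZZ/N)$ which fixes $\fs$ and $\ft$. So $\rho$ turns it into transposition, and $S_\ell$ is symmetric.
\end{proof}

\subsection{Blocks}
Two elements $X,Z\in\Pi$ lie in the same \emph{$\fl$-block} if $\chi_X\equiv\chi_Z$.

\begin{proposition}\label{prop:block}
If $X$ and $Z$ lie in different $\fl$-blocks, then $(A_\ell)_{XZ}\equiv0$. For each $\fl$-block $b$, there is $c_b\in\co^\times$ such that $(A_\ell)_{XZ}\equiv c_b\,d_Xd_Z$ for all $X,Z\in b$.
\end{proposition}

\begin{proof}
Let $E_b$ be the diagonal projection onto $b$. Over the completion of $\co$, the Grothendieck ring is a product of local rings, one for each block. Hence $SE_bS^{-1}=L_x$ for an idempotent $x\in\co^\Pi$, and Lemma \ref{lem:frob} gives
\[
S_\ell SE_bS^{-1}S_\ell^{-1}\equiv SE_bS^{-1}.
\]
Multiply on the left by $S_{\ell'}^{-1}$ and on the right by $s=nS$. Both are integral, so
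\[
nS_\ell^2E_bS_\ell^{-1}\equiv nS_\ell E_b.
\]
Now $S_\ell^2=G_\sigma$ for $\sigma=-1\in\Gamma_\ell$. The group $\Gamma_\ell$ acts trivially on $\co/\fl$, so it preserves each block. Thus $S_\ell^2$ commutes with $E_b$, and $E_bA_\ell\equiv A_\ell E_b$. This is the first claim.

Row $X$ of $A_\ell=(\ell/n)\,sS_{\ell'}^{-1}$ is $d_X(\ell/n)\chi_XS_{\ell'}^{-1}$. For $X\in b$, it is therefore congruent to $d_X\xi_b$, where $\xi_b\not\equiv0$ depends only on $b$. If no $d_X$ with $X\in b$ lies in $\co^\times$, take $c_b=1$. Otherwise $\xi_b$ is supported on $b$ modulo $\fl$, and the symmetry of $A_\ell$ shows that it is proportional there to $d$.
\end{proof}

\subsection{Restriction to the objects of trivial twist}
Let $F=\{X\in\Pi\mid\theta_X=1\}$, which contains $\cy$. Let $H_\ell$ be the submatrix of $A_\ell$ with rows and columns in $F$. Let $P_\ell$ be the orthogonal projection onto the fixed space of $T_\ell$. Since $A_\ell$ commutes with $T_{\ell'}$, we have $H_\ell v=P_\ell A_\ell v$ for $v\in\CC^F$. It follows that the $H_\ell$ commute, and that
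\begin{equation}\label{eq:factor}
d|_F=\Big(\prod_{\ell\mid n}H_\ell\Big)e_0,\qquad H_\ell\,\iota=\ell\,\iota.
\end{equation}
For $\sigma\in\Gamma_\ell$, the matrix $G_\sigma$ preserves $\CC^F$ and commutes with $H_q$ for $q\neq\ell$. By \eqref{eq:gal},
\begin{equation}\label{eq:galH}
\sigma(H_\ell)=G_\sigma H_\ell=H_\ell G_\sigma^{-1}.
\end{equation}
For $v\in\CC^F$, let $\bar v$ be the average of the $G_\sigma v$ over $\sigma\in\Gamma_\ell$, and put $\tilde v=v-\bar v$. If $v$ is rational, \eqref{eq:galH} shows that $H_\ell\bar v$ is the average of the Galois conjugates of $H_\ell v$.

\begin{lemma}\label{lem:ineq}
The following hold.
\begin{enumerate}
\item For every $v\in\CC^F$, we have $\|H_\ell v\|^2\leq(\ell-1)\langle H_\ell\bar v,\bar v\rangle+\ell\|v\|^2$.
\item On the $\Gamma_\ell$-invariant vectors, $H_\ell$ is self-adjoint with spectrum in $[-1,\ell]$.
\item If $\ell=2$ and $\bar v=0$, then $\|H_2v\|\leq\|v\|$.
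\end{enumerate}
\end{lemma}

\begin{proof}
Self-adjointness follows from $S_\ell^{-1}=G_{-1}S_\ell$, where $-1\in\Gamma_\ell$.

We work in $\SL_2(\ZZ/N_\ell)$. Put $u_j=\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$ and $\phi(j)=\langle\rho(u_j)v,v\rangle$. Since $\fs^{-1}\ft^j\fs=u_{-j}$, the number $\|H_\ell v\|^2$ is $\ell^2$ times the average of $\phi$ over $\ZZ/N_\ell$.

If $j$ is a unit, then $u_j=\ft^{1/j}\diag(j^{-1},j)\,\fs\,\ft^{1/j}$. As $v$ is fixed by $T_\ell$, this gives $\phi(j)=\langle G_{1/j}S_\ell v,v\rangle$. So the average of $\phi$ over the units is $\ell^{-1}\langle H_\ell\bar v,\bar v\rangle$. The non-units form a proportion $1/\ell$ of $\ZZ/N_\ell$, and $|\phi(j)|\leq\|v\|^2$. This proves (1), and (2) follows by applying (1) to an eigenvector.

For (3), let $j\equiv2\pmod4$, and write any $\sigma\in\Gamma_2$ as $\sigma=1+xj$. Then
\[
\ft^x\,u_j\,\ft^{-x/\sigma}=\diag(\sigma,\sigma^{-1})\,u_{\sigma j},
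\]
so $\phi(j)=\langle G_\sigma\rho(u_{\sigma j})v,v\rangle$. Sum over $j\equiv2\pmod 4$ and average over $\sigma$. The result is $\sum_j\langle\rho(u_j)v,\bar v\rangle=0$. The units also contribute $0$. Only the multiples of $4$ remain, which gives (3).
\end{proof}

\section{Burnside's argument for the local matrices}\label{sec:burn}

For a cyclotomic number $\alpha$, let $\M(\alpha)$ be the average of $|\alpha'|^2$ over its Galois conjugates $\alpha'$. Burnside's argument rests on the inequality $\M(\alpha)\geq1$ for a nonzero cyclotomic integer, which follows from the AM--GM inequality. We also need the following refinement.

\begin{lemma}\label{lem:var}
Let $p$ be an odd prime, and let $\alpha\in\ZZ[\zeta_p]$ have degree $j\geq2$. Let $\tau$ be the sum of its $j$ conjugates. Then
\[
j\,\M(\alpha-\tau/j)\geq p(j-1)/j.
\]
If $\tau=0$, then $j\,\M(\alpha)\geq2p$.
\end{lemma}

\begin{proof}
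Write $\alpha=\sum_{i=1}^jc_i\eta_i$, where the $\eta_i$ are the Gauss periods of degree $j$. The $c_i$ are integers, not all equal, and their mean is $c=-\tau/j$. Nontrivial Gauss sums have absolute value $\sqrt p$, so Parseval's identity gives
\[
j\,\M(\alpha-\tau/j)=p\sum_i(c_i-c)^2=\frac pj\sum_{i<i'}(c_i-c_{i'})^2.
\]
At least $j-1$ terms of the last sum are nonzero. If $\tau=0$, then $c=0$ and at least two of the $c_i$ are nonzero.
\end{proof}

\subsection{The prime two}
In this subsection $n$ is even, and bars refer to $\Gamma_2$.

\begin{definition}
Join $X,Z\in F$ by an edge if $(H_2)_{XZ}\neq0$. A \emph{cell} is a connected component of this graph which meets $\cy$.
\end{definition}

\begin{proposition}\label{prop:two}
Let $\Delta$ be a cell, and let $K$ be the restriction of $H_2$ to $\Delta$. Then one of the following holds:
\begin{enumerate}
\item $|\Delta|=1$ and $K=(2)$;
\item $|\Delta|\in\{2,3\}$ and $K=2\,\mathrm{Id}-ww^{\mathsf T}$, for a vector $w\in\{\pm1\}^\Delta$ orthogonal to $\iota$. In this case $d_X$ is prime to $2$ for all $X\in\Delta$.
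\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\in F$ satisfy $\bar e_X\neq0$. The nontrivial elements of the power basis of $\ZZ[\zeta_{N_2}]$ have trace zero, so the entries of $H_2\tilde e_X$ are algebraic integers. By \eqref{eq:galH}, all Galois conjugates of this vector have the same norm. If it were nonzero, its norm would thus be at least $1$. But Lemma \ref{lem:ineq}(3) bounds its norm by $\|\tilde e_X\|<1$.

Hence $H_2e_X=H_2\bar e_X$ is a $\Gamma_2$-invariant vector of rational integers. In particular, $\bar e_Z\neq0$ for every neighbor $Z$ of $X$. Every $Y\in\cy$ has $\bar e_Y\neq0$, so this applies to all $X\in\Delta$. Lemma \ref{lem:ineq}(1) now gives
\begin{equation}\label{eq:row}
\sum_{Z\in\Delta}K_{XZ}^2\leq K_{XX}+2.
\end{equation}

If $|\Delta|=1$, then $K=(2)$, since $H_2\iota=2\iota$. Suppose $|\Delta|>1$. Then \eqref{eq:row} shows that each $X\in\Delta$ has one or two neighbors, that the corresponding entries are $\pm1$, and that $K_{XX}\in\{0,1\}$.

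Let $\fl$ be any prime above $2$. By Proposition \ref{prop:block}, $(H_2)_{XZ}$ is odd exactly when $X$ and $Z$ lie in the same $\fl$-block and $d_Xd_Z\notin\fl$. Therefore $d_X\notin\fl$ for all $X\in\Delta$, and all entries of $K$ are odd. So $|\Delta|\leq3$, the diagonal entries are $1$, and the other entries are $\pm1$.

If $|\Delta|=3$ and the three entries above the diagonal have product $1$, then $K$ has the eigenvalue $3$. This is impossible, as $S_2$ is unitary. In all other cases $K=2\,\mathrm{Id}-ww^{\mathsf T}$ with $w\in\{\pm1\}^\Delta$. The equality $H_2\iota=2\iota$ gives $\langle w,\iota\rangle=0$.
\end{proof}

\subsection{Odd primes}
Let $p$ be an odd prime dividing $n$. From now on, bars refer to $\Gamma_p$. Let $\Gamma^0$ be the stabilizer of $0$ in $\Gamma_p$, and put
\[
m=[\Gamma_p:\Gamma^0],\qquad a=H_pe_0.
\]
By \eqref{eq:galH}, the entries of $a$ are fixed by $\Gamma^0$. Along a $\Gamma_p$-orbit in $F$, they are Galois conjugates of each other up to sign.

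\begin{proposition}\label{prop:odd}
Suppose that some entry of $a$ is irrational. Then $m\geq2$, and the set $O=\{X\in F\mid a_X\notin\QQ\}$ is a single $\Gamma_p$-orbit, of length $m$. For $X\in O$, the number $a_X$ lies in $\ZZ[\zeta_p]$ and has degree $m$. The sum $\tau$ of its conjugates is nonzero, and
\begin{equation}\label{eq:massO}
\sum_{Z\in O}|a_Z|^2=\frac{\tau^2+p(m-1)}{m}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ineq}(1), the vector $\tilde a=H_p\tilde e_0$ satisfies
\begin{equation}\label{eq:budget}
\|\tilde a\|^2\leq p\|\tilde e_0\|^2=p(m-1)/m<p.
\end{equation}
Let $a_X$ be irrational, and let $O'$ be the orbit of $X$. This orbit contributes $|O'|\,\M(\tilde a_X)$ to $\|\tilde a\|^2$. The stabilizer of $X$ acts on $a_X$ by signs.

Suppose $a_X\notin\QQ(\zeta_p)$. Then the Sylow $p$-subgroup of $\Gamma_p$ moves $X$, so $|O'|\geq p$. The ring $\ZZ[\zeta_{N_p}]$ has a power basis over $\ZZ[\zeta_p]$ whose nontrivial elements have relative trace zero. So the component of $a_X$ orthogonal to $\QQ(\zeta_p)$ is a nonzero algebraic integer, and $\M(\tilde a_X)\geq1$. This contradicts \eqref{eq:budget}.

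Thus $a_X\in\ZZ[\zeta_p]$. Let $j$ be its degree and $\tau$ the sum of its conjugates. Then $|O'|\geq j/2$. If $\tau=0$, Lemma \ref{lem:var} shows that $O'$ contributes at least $p$, which is impossible. So $\tau\neq0$. Hence $-a_X$ is not a conjugate of $a_X$, and $|O'|\geq j$. By Lemma \ref{lem:var}, $O'$ contributes at least $p(j-1)/j$, with equality only if $|O'|=j$.

Let $\Gamma'\supseteq\Gamma^0$ be the subgroup fixing $a_X$, which has index $j$. Let $v$ be the average of the $G_\sigma\tilde e_0$ over $\sigma\in\Gamma'$. Then $\bar v=0$ and $\|v\|^2=(j-1)/m$. Moreover, $H_pv$ agrees with $\tilde a$ on $O'$. Lemma \ref{lem:ineq}(1) gives
\[
p(j-1)/j\leq\|H_pv\|^2\leq p(j-1)/m.
\]
Hence $j=m$, and $O'$ alone attains the bound \eqref{eq:budget}. So $O=O'$ and $|O|=m$. Adding the contribution $\tau^2/m$ of $\bar a$ gives \eqref{eq:massO}.
\end{proof}

\subsection{A bound on the rank}
We now apply the same argument to the Grothendieck ring of $\cc$.

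\begin{proposition}\label{prop:rank}
Suppose that $n=2p$ and that some entry of $a$ is irrational. Then
\[
\rank(\cc)\leq 2p/m+2m.
\]
\end{proposition}

\begin{proof}
For a simple object $V$ of $\cc$, let $\delta_V$ be its dimension, a nonzero totally real algebraic integer. The $d_X$ are integer combinations of the $\delta_V$. Conversely, $n\delta_V=\dim I(V)$ is an integer combination of the $d_X$. So $\Gamma^0$ is the stabilizer in $\Gamma_p$ of the character $\delta$.

The $m$ conjugates of $\delta$ under $\Gamma_p$ are distinct characters of formal codegree $2p$, so they are pairwise orthogonal. Let $\bar\delta$ be their average. Averaging the orthogonality relations over $\Gamma$ gives
\[
\sum_V\M(\bar\delta_V)=\frac{2p}m,\qquad \sum_V\M(\delta_V-\bar\delta_V)=\frac{2p(m-1)}m.
\]
If $\delta_V$ is fixed by $\Gamma_p$, then $\M(\bar\delta_V)\geq1$. So there are at most $2p/m$ such objects.

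For any other $V$, write $\delta_V=\sum_i\alpha_i\zeta_{N_2}^i$ in the power basis of $\ZZ[\zeta_{N_2}]$. The $\alpha_i$ are algebraic integers in the fixed field of $\Gamma^0$ in $\QQ(\zeta_{N_p})$. By Proposition \ref{prop:odd}, this is the subfield of degree $m$ of $\QQ(\zeta_p)$. Some $\alpha_i$ has degree $j$ with $2\leq j\leq m$. Since $\M(\delta_V-\bar\delta_V)=\sum_i\M(\alpha_i-\bar\alpha_i)$, Lemma \ref{lem:var} gives
\[
\M(\delta_V-\bar\delta_V)\geq p(j-1)/j^2\geq p(m-1)/m^2.
\]
So there are at most $2m$ such objects.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Irrational formal codegrees in dimension $2p$}

\begin{proposition}\label{prop:main}
Let $\cc$ be a spherical fusion category of global dimension $2p$, with $p$ an odd prime. Suppose that some formal codegree of $\cc$ is irrational. Then $p=5$, and the Grothendieck ring of $\cc$ is commutative of rank $8$. Its formal codegrees are $10$ (four times), $10\varphi^2$ (twice) and $10\varphi^{-2}$ (twice).
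\end{proposition}

\begin{proof}
Choose $Y\in\cy$ with $d_Y$ irrational. By \eqref{eq:factor}, we have $d|_F=H_2a$. Since $H_2$ is rational on cells, the cell of $Y$ contains an irrational entry of $a$. So Propositions \ref{prop:odd} and \ref{prop:rank} apply, and we keep their notation. Note that $\Gamma_p$ permutes the cells.

\medskip\noindent\emph{Step 1: $a_0$ is rational.}
Suppose not, so that $O$ is the orbit of $0$. Replacing $Y$ by a conjugate, we may assume that $0$ and $Y$ lie in the same cell $\Delta$. As $d_0=1$ is rational, $\Delta$ contains a second element $W$ of $O$. As $d_W=1$, we have $W\neq Y$, and so $\Delta=\{0,W,Y\}$ with $Y\notin O$.

Now $\iota_0=\iota_W=1$ and $\iota_Y>0$. The relation $\langle w,\iota\rangle=0$ forces $w_0=w_W=-w_Y$. Hence
\[
1=d_0=a_0-a_W+a_Y,
\]
and $a_0-a_W$ is rational. But $a_W$ is a conjugate of $a_0$ different from $a_0$, so $a_0-a_W$ is nonzero and has trace zero. This is a contradiction.

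\medskip\noindent\emph{Step 2: $a_0=1$.}
By Step 1, $a_{\sigma0}=a_0$ for all $\sigma\in\Gamma_p$. Thus $\langle H_p\bar e_0,\bar e_0\rangle=a_0$, while $\|\bar e_0\|^2=1/m$. Lemma \ref{lem:ineq}(2) gives $-1\leq ma_0\leq p$.

Fix a prime $\mathfrak p$ above $p$, and take congruences modulo $\mathfrak p$. By Proposition \ref{prop:block}, $a_0\not\equiv0$, and $a_Z\equiv a_0d_Z$ whenever $a_Z\not\equiv0$. Since $m\geq2$, we get
\begin{equation}\label{eq:a0}
1\leq a_0\leq(p-1)/2.
\end{equation}

For a cell $\Delta$, put $\Delta^*=\{Z\in\Delta\mid a_Z\not\equiv0\}$. On $\Delta^*$ we have $H_2a=d\equiv a_0^{-1}a$. So if $\Delta^*$ is nonempty, the restriction of $H_2$ to $\Delta^*$ has an eigenvalue $\lambda$ with $\lambda a_0\equiv1$. By Proposition \ref{prop:two}, we have $\lambda=1$ if $|\Delta^*|=1<|\Delta|$, and $\lambda\in\{2,0,-1\}$ otherwise. The last three values are excluded by \eqref{eq:a0}.

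Applying this to the cell of $0$ gives $a_0=1$. We have also shown that every cell with $\Delta^*\neq\emptyset$ satisfies $|\Delta^*|=1<|\Delta|$.

\medskip\noindent\emph{Step 3: the structure of the cells.}
By Lemma \ref{lem:ineq}(1), $\|a\|^2\leq2p-1$. The orbit of $0$ contributes $m$ to this sum, and $O$ contributes \eqref{eq:massO}. Hence
\begin{equation}\label{eq:tau}
0<\tau^2\leq(m+1)(p-m)<p^2.
\end{equation}
For $X\in O$ we have $ma_X\equiv\pm\tau$, so $a_X\not\equiv0$. The rational entries of $a$ have absolute value less than $p$. Therefore no nonzero entry of $a$ lies in $\mathfrak p$.

Let $\Delta$ be a cell. Since $d$ has no zero entry, $a$ does not vanish on $\Delta$. By Step 2, $a$ is supported there on a single element $Z_\Delta$, and $|\Delta|\geq2$. It follows that $d_{Z_\Delta}=a_{Z_\Delta}$, and that $d_Z=\pm d_{Z_\Delta}$ for all $Z\in\Delta$.

The number $d_{Z_\Delta}$ divides $2p$. It is prime to $2$ by Proposition \ref{prop:two}, and it is an element of $\ZZ[\zeta_p]$ outside $\mathfrak p$. So it is a unit. Since $H_2$ is symmetric and $H_2\iota=2\iota$,
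\[
0<\sum_{Z\in\Delta}\iota_Zd_Z=2\,\iota_{Z_\Delta}d_{Z_\Delta}.
\]
Thus $Z_\Delta\in\cy$, and $d_{Z_\Delta}$ is totally positive. All elements of $\Delta\cap\cy$ have this same dimension, so
\begin{equation}\label{eq:cell}
\sum_{Z\in\Delta}\iota_Z=2\,\iota_{Z_\Delta}.
\end{equation}

There are $m$ cells with $Z_\Delta$ in the orbit of $0$. There are $m$ cells with $Z_\Delta\in O$, and on these $\iota_{Z_\Delta}$ has a common value $\mu\geq1$. On each remaining cell, $d_{Z_\Delta}$ is a positive rational unit, hence equal to $1$. Let $\kappa$ be the sum of the $\iota_{Z_\Delta}$ over the remaining cells. We may take $\tau=\sum_{X\in O}a_X$. Then \eqref{eq:iota} and \eqref{eq:cell} give
\begin{equation}\label{eq:class}
p=m+\mu\tau+\kappa.
\end{equation}

\medskip\noindent\emph{Step 4: $m=2$.}
A cell has at most three elements. By \eqref{eq:cell}, the sum of the $\iota_Z^2$ over a cell $\Delta$ is at least $2\iota_{Z_\Delta}$, and also at least $\frac32\iota_{Z_\Delta}^2$. So \eqref{eq:iota} gives
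\[
\rank(\cc)\geq2m+2\kappa+m\max\big(2,\tfrac32\mu^2\big).
\]
Comparing with Proposition \ref{prop:rank}, we obtain
\[
p\geq m^2\qquad\text{and}\qquad \kappa+\tfrac34m\mu^2\leq p/m.
\]
By the AM--GM inequality, $\mu\tau\leq\frac34m\mu^2+\tau^2/(3m)$. Together with \eqref{eq:class} and \eqref{eq:tau}, this yields
\[
p-m\leq\frac pm+\frac{(m+1)(p-m)}{3m},
\]
that is, $(2m-4)p\leq m(2m-1)$. As $p\geq m^2$, we get $m(2m-4)\leq2m-1$. This fails for $m\geq3$, so $m=2$.

\medskip\noindent\emph{Step 5: $p=5$.}
The two entries of $a$ on $O$ are conjugate positive units, so their product is $1$. Their sum is $\tau$, and by \eqref{eq:massO} the sum of their squares is $(\tau^2+p)/2$. Hence
\[
p=\tau^2-4=(\tau-2)(\tau+2).
\]
So $\tau=3$ and $p=5$, and the two entries are $\varphi^{\pm2}$. Now \eqref{eq:class} gives $\mu=1$ and $\kappa=0$.

There are therefore four cells, on which $d_{Z_\Delta}$ takes the values $1$, $1$, $\varphi^2$, $\varphi^{-2}$. By \eqref{eq:cell}, each cell contains exactly two elements of $\cy$, both of multiplicity one. The result follows.
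\end{proof}

\subsection{Proof of Theorem \ref{thm:2p}}
Suppose first that all formal codegrees of $\cc$ are rational. Then $\FPdim(\cc)$ is an integer, so it equals $\dim(\cc)$ by \cite[Proposition 8.24]{ENO}. This is case (1).

Otherwise Proposition \ref{prop:main} applies. In a commutative fusion ring, the largest formal codegree is the Frobenius--Perron dimension, and its multiplicity is the order of the universal grading group \cite[\S2 and \S7]{BP}. So $\FPdim(\cc)=10\varphi^2$, and $\cc=\cc_0\oplus\cc_1$ is faithfully graded by $\ZZ/2$.

The dimension character is orthogonal to its twist by the sign of this grading, so $\dim(\cc_0)=5$. Also $\FPdim(\cc_0)=5\varphi^2$, so $\cc_0$ is not pointed. By Ostrik's classification in global dimension $5$ \cite[Example 5.1.2]{O3}, we have $\cc_0\simeq\Fib\boxtimes\YL$.

It remains to determine the extension. The center of $\cc_0$ is a product of four modular categories of rank two. Their generators are its only simple objects of Frobenius--Perron dimension $\varphi$, and their twists are the four primitive fifth roots of unity. The center has a unique spherical structure, so a braided autoequivalence preserves twists. It therefore preserves each factor, and is the product of its restrictions to them.

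Each restriction is trivial. Indeed, it is given by scalars $\lambda_1$ on $\Hom(X\otimes X,\mathbf 1)$ and $\lambda_X$ on $\Hom(X\otimes X,X)$. The associator forces $\lambda_1=\lambda_X^2$, and rescaling $X$ then makes both equal to $1$.

By \cite[Theorem 1.1]{ENO2}, the Brauer--Picard group of $\cc_0$ is thus trivial. The center of $\cc_0$ also has no nontrivial invertible object. By \cite[Theorem 1.3]{ENO2}, the $\ZZ/2$-extensions of $\cc_0$ form a torsor over $H^3(\ZZ/2,\CC^\times)$. They are the categories $\cc_0\boxtimes\vect_{\ZZ/2}^\omega$. This is case (2). \qed

\subsection{Proof of Theorem \ref{thm:p}}
Suppose $p=2$. The squared norms of the simple objects are totally positive algebraic integers with sum $2$. Averaging over Galois conjugates shows that $\cc$ has rank two. By \cite{O1}, a fusion category of rank two is pointed, or is $\Fib$ or $\YL$. The last two have irrational global dimension, so $\cc$ is pointed.

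Now let $p$ be odd, and let $\widetilde\cc$ be the sphericalization of $\cc$ \cite[Remark 3.1]{ENO}. It is a spherical fusion category with $\dim(\widetilde\cc)=2p$ and $\FPdim(\widetilde\cc)=2\FPdim(\cc)$. It has a surjective tensor functor to $\cc$, which sends a nontrivial invertible object to the unit. We apply Theorem \ref{thm:2p} to $\widetilde\cc$.

In case (1), $\FPdim(\cc)=p$, so $\cc\simeq\vect_{\ZZ/p}^\omega$ by \cite[Corollary 8.30]{ENO}.

In case (2), the only nontrivial invertible object of $\widetilde\cc$ is the generator of $\vect_{\ZZ/2}^\omega$. So the functor restricts to a surjective tensor functor $\Fib\boxtimes\YL\to\cc$. Both categories have Frobenius--Perron dimension $5\varphi^2$, so this functor is an equivalence \cite[\S6.3]{EGNO}. \qed

\subsection{Proof of Corollary \ref{cor:norm}}
For each embedding of $\QQ(\dim(\cc))$ in $\CC$, choose a corresponding Galois conjugate of $\cc$, taking $\cc$ itself for the identity. The global dimension of their Deligne product is the norm of $\dim(\cc)$. By Theorem \ref{thm:p}, this product is pointed or is $\Fib\boxtimes\YL$. It contains $\cc$ as a nontrivial fusion subcategory, and the result follows. \qed

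\section{Concrete examples}\label{sec:ex}

\subsection{Sharpness of the estimates}
For $\cc=\Fib\boxtimes\YL\boxtimes\vect_{\ZZ/2}$ and $p=5$, we have $m=2$. The nonzero entries of $a$ are $1$, $1$, $\varphi^2$ and $\varphi^{-2}$. Thus $\|a\|^2=9=2p-1$ and $\|\tilde a\|^2=5/2$. Both \eqref{eq:budget} and the middle inequality in \eqref{eq:tau} are equalities.

\subsection{Tambara--Yamagami categories}
A Tambara--Yamagami category of $\ZZ/p$ has global dimension $2p$ and an object of dimension $\sqrt p$. Its formal codegrees are $2p$ and $p$. So the hypothesis of Proposition \ref{prop:main} cannot be weakened to the existence of an object of irrational dimension.

\subsection{Larger cofactors}
The Haagerup fusion category of rank six has global dimension $(39+9\sqrt{13})/2$. Its product with a Galois conjugate moving $\sqrt{13}$ is spherical of global dimension $117=9\cdot13$. The Frobenius--Perron dimension of this product is an irrational element of $\QQ(\sqrt{13})$. So a prime larger than $5$ can divide an integer global dimension exactly once and still ramify in a formal codegree. Theorem \ref{thm:2p} therefore depends on the cofactor being small, which we used in Step 2 of Proposition \ref{prop:main}.

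\end{document}
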